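\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\DeclareMathOperator{\dv}{div}

\title{\textbf{The Exact Threshold for Nonuniqueness in the Transport Equation with Sobolev Velocity Field}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bru\`e, Colombo and Kumar showed that nonnegative $L^\infty_tL^r_x$ solutions of the transport equation with a divergence-free $W^{1,p}$ velocity can be nonunique when $\frac1p+\frac{d-1}{dr}>1$. We construct nonunique solutions on the critical curve $\frac1p+\frac{d-1}{dr}=1$ itself, with $\nabla u\in L^\infty_tL^{p,\infty}_x$ and $\rho\in L^\infty_tL^{r,\infty}_x$, and we prove uniqueness in every other pair of Lorentz spaces with these exponents.

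Both facts are instances of a criterion on the distribution functions of $\nabla u$ and $\rho$. It also yields an Osgood-type dichotomy in Orlicz classes and sharp thresholds at the two ends of the critical curve. The counterexample comes from a recursive construction in which all length scales are active simultaneously and no power of the scale is lost.
\end{abstract}

\section{Introduction}

We study the uniqueness of nonnegative solutions to the incompressible transport equation
\begin{equation}\label{TE}\tag{TE}
\partial_t\rho+\dv(\rho u)=0,\qquad \dv u=0,\qquad \rho(0,\cdot)=\rho_0
\end{equation}
on $[0,1]\times\T^d$, where $d\ge2$ and $u\in L^1_tW^{1,1}_x$. A \emph{solution} is a weakly continuous curve $\rho\in L^\infty_tL^1_x$ with $\rho u\in L^1$ that satisfies \eqref{TE} in distributions. It is \emph{Lagrangian} if it is the push-forward of $\rho_0$ by the regular Lagrangian flow of $u$. A Lagrangian solution is determined by its initial datum.

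For $u\in L^1_tW^{1,p}_x$ and $\rho\in L^\infty_tL^r_x$, DiPerna and Lions \cite{DL} proved uniqueness when $\frac1p+\frac1r\le1$. Bru\`e, Colombo and De Lellis \cite{BCD} extended this, for nonnegative solutions, to $\frac1p+\frac{d-1}{dr}<1$. On the other side, Bru\`e, Colombo and Kumar \cite[Theorem 1.1]{BCK} found a field $u\in C_t(W^{1,p}\cap L^{r'})$ with two nonnegative solutions in $C_tL^r$ from the same datum whenever
\begin{equation}\label{super}
\frac1p+\frac{d-1}{dr}>1 .
\end{equation}
Very recently Colombo and Sorella \cite{CS} and Huysmans \cite{H} proved uniqueness, even for signed solutions, up to and including the critical curve
\begin{equation}\label{crit}
\frac1p+\frac{d-1}{dr}=1,
\end{equation}
except at $(p,r)=(d,1)$. The strongest condition known to us is \cite[Theorem 1.3]{H}: a solution with zero datum vanishes if
\begin{equation}\label{Huy}
\int_0^1\!\!\int_{\T^d}(M\rho)^{1-1/d}\,|\nabla u|\,dx\,dt<\infty,
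\end{equation}
where $M$ is the maximal operator in space.

These results settle the Lebesgue scale, but they do not locate the transition to nonuniqueness. For $r>1$ the known counterexamples miss \eqref{crit} by a power, and it was not known whether \eqref{Huy} can be relaxed. Our first result finds the transition in the Lorentz scale.

\begin{theorem}\label{thm:lorentz}
Let $1<p<d$ and $1<r<\infty$ satisfy \eqref{crit}.
\begin{enumerate}[label=(\roman*)]
\item For every $\alpha\in(0,1)$ there is a divergence-free field $u\in C_tC^\alpha_x$ with $\nabla u\in L^\infty_tL^{p,\infty}_x$ for which \eqref{TE} has two distinct nonnegative solutions in $C_tL^1_x\cap L^\infty_tL^{r,\infty}_x$ with the same bounded datum. Moreover $u\in C_tW^{1,\tilde p}_x$ for every $\tilde p<p$.
\item Let $q_1,q_2\in[1,\infty]$ be not both infinite. If $\nabla u\in L^1_tL^{p,q_1}_x$, then every nonnegative solution in $L^\infty_tL^{r,q_2}_x$ is Lagrangian.
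\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with earlier results]
All our examples are supported in a small cube, so they may equally be placed in $\R^d$. A pair satisfying \eqref{super} has both entries strictly smaller than those of some pair in Theorem~\ref{thm:lorentz}. Hence (i) contains \cite[Theorem 1.1]{BCK}, with a velocity that is in addition H\"older continuous. As for (ii), H\"older's inequality yields \eqref{Huy} only when $\frac1{q_1}+\frac{d-1}{dq_2}\ge1$.
\end{remark}

\subsection{A criterion in terms of distribution functions}

Let $f^*$ be the decreasing rearrangement of $|f|$ on $(0,1)$ and $f^{**}(s)=s^{-1}\int_0^sf^*$. Following \cite{Haj}, a Borel function $G\ge0$, possibly infinite, is a \emph{Haj\l asz gradient} of $v$ if
\[
|v(x)-v(y)|\le|x-y|\,(G(x)+G(y))\qquad\text{for all }x\ne y .
\]
For $v\in W^{1,1}$ this implies $|\nabla v|\le CG$ almost everywhere. Conversely $CM|\nabla v|$, set to $+\infty$ on a null set, is a Haj\l asz gradient, and $(Mf)^*\le Cf^{**}$; see \cite{Haj,BS}.

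Fix a nonincreasing integrable function $g:(0,1)\to(0,\infty)$, and a continuous, concave, nondecreasing function $m$ on $[0,1]$ with $m(0)=0$ and $m(1)=1$. We consider fields and densities such that, for some $C$ and almost every $t$,
\begin{align}
&u_t\text{ has a Haj\l asz gradient }G_t\text{ with }G_t^*\le Cg,\label{U}\\
&\textstyle\int_E\rho_t\,dx\le C\,m(|E|)\quad\text{for every Borel set }E.\label{D}
\end{align}
Condition \eqref{U} always implies $|\nabla u_t|^*\le Cg$. The two are equivalent when $g^{**}\le Cg$, as is the case for $g(s)=s^{-1/p}$ with $p>1$. Define
\[
S(s):=\int_s^1g(\sigma)\Big(\frac{m(\sigma)}{\sigma}\Big)^{1-1/d}d\sigma,
\qquad
\kappa:=\liminf_{s\to0}\frac{S(s)}{\log(1/m(s))}.
\]

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $\kappa>0$, there are a continuous divergence-free field $u$ satisfying \eqref{U} and two distinct nonnegative solutions in $C_tL^1_x$ that satisfy \eqref{D} and have the same bounded datum. The field belongs to $C_tW^{1,p}_x$ for every finite $p\ge 1$ such that $g\in L^p$. If $m(s)\le Cs^\beta$ for some $\beta>0$, it can be taken in $C_tC^\alpha_x$ for any prescribed $\alpha<1$.
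\item If $\kappa=0$ and $S\le Cm^{-\beta}$ for some $\beta<1/d$, then for every divergence-free $u$ satisfying \eqref{U}, every nonnegative solution satisfying \eqref{D} is Lagrangian.
\end{enumerate}
\end{theorem}

The growth condition in (ii) is automatic if the lower limit is a limit. Thus, whenever $S/\log(1/m)$ has a limit in $[0,\infty]$, \emph{uniqueness holds if and only if that limit is zero}. Condition \eqref{Huy} corresponds to a bounded $S$. The true threshold is a logarithmic divergence.

In Orlicz classes the criterion takes Osgood's form.

\begin{corollary}\label{cor:orlicz}
Let $p,r$ be as in Theorem~\ref{thm:lorentz}. Let $\varphi,\psi:[0,\infty)\to[1,\infty)$ be nondecreasing, with $\varphi(\tau^2)\le C\varphi(\tau)$ and $\psi(\tau^2)\le C\psi(\tau)$. Consider divergence-free fields and nonnegative densities such that
\[
\frac{|\nabla u|}{\varphi(|\nabla u|)}\in L^\infty_tL^p_x,\qquad \frac{\rho}{\psi(\rho)}\in L^\infty_tL^r_x .
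\]
Uniqueness holds in this class for all such fields if and only if
\begin{equation}\label{osgood}
\int_1^\infty\frac{d\tau}{\tau\,\varphi(\tau)\,\psi(\tau)^{1-1/d}}=\infty .
\end{equation}
\end{corollary}

The criterion also reaches the ends $(d,1)$ and $(1,\infty)$ of the curve \eqref{crit}.

\begin{corollary}\label{cor:ends}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For every $b\in[0,1)$ there is a continuous $u\in C_tW^{1,d}_x$ with nonunique nonnegative solutions in $L^\infty_t(L\log^bL)$. For $b=1$ uniqueness holds.
\item For every $0<\gamma<\frac{d-1}d$ there is a continuous $u\in C_tW^{1,1}_x$, with a Haj\l asz gradient in $L^\infty_tL^1_x$, that has nonunique nonnegative solutions with $\exp(\rho^\gamma)\in L^\infty_tL^1_x$. For $\gamma=\frac{d-1}d$ uniqueness holds for all fields with a Haj\l asz gradient in $L^1_{t,x}$.
\end{enumerate}
\end{corollary}

In (i), the uniqueness for $b=1$ also follows from \eqref{Huy}. The case $b=0$ is announced in \cite[Remark 1.2]{CS} and conjectured in \cite[Conjecture 1.4]{H}.

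\begin{remark}[What is not proved]
Our uniqueness statements concern nonnegative solutions, and we do not know whether they extend to signed ones. In Corollary~\ref{cor:ends}(ii) we do not prove uniqueness for all $W^{1,1}$ fields. Finally, Theorem~\ref{thm:main} does not decide the pairs $(g,m)$ for which $S$ is $o(\log(1/m))$ along one sequence and at least $m^{-1/d+o(1)}$ along another.
\end{remark}

\subsection{Convex integration and self-similar constructions}

The first counterexamples with Sobolev velocity were obtained by convex integration \cite{MSz,MSa}. They cover $\frac1p+\frac1r>1+\frac1d$, a range slightly enlarged in \cite{CCK}. The construction of \cite{BCK} builds on \cite{K}. It translates small cubes rigidly, and it changes their density by inserting rescaled, time-reversed copies of the flow itself. Only one length scale is active at a time, and the strict inequality \eqref{super} is what makes the resulting series converge. Simultaneous motion at nested scales was introduced by Colombo and Kumar \cite{CK}, under the name of parallelization, to reach all non-Osgood moduli of continuity with densities in $L^\infty_tL^1_x$.

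\subsection{Our approach}

We keep the recursion of \cite{BCK} and, in the spirit of \cite{CK}, let all scales work at once. Three further devices remove every loss.
\begin{enumerate}[label=(\arabic*)]
\item \emph{Staggered starting times.} The pieces of a cube are processed with delays proportional to their mass. Mass then passes through every scale at a bounded rate, and only a prescribed small amount of it is concentrated at any time.
\item \emph{Splitting at constant density.} We move Cantor-like clusters with very thin gaps instead of cubes. A gap of relative width $\theta$ can be opened at a cost of only $\log^4(1/\theta)$, by a device related to the pinching in \cite{ACM}. The density therefore need not increase at each splitting.
\item \emph{Nested shells.} A cluster is carried by a sum of concentric fields whose speeds add up. This is needed when $m$ decays slowly.
\end{enumerate}
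For uniqueness we compare an arbitrary trajectory with the regular Lagrangian flow, as in \cite{CC,BCD}, using the logarithmic functional of Crippa and De Lellis \cite{CD}. The new ingredient is a rearrangement estimate for difference quotients, Lemma~\ref{lem:coupling}.

\subsection{Structure of the paper}

Section~\ref{sec:scheme} sets up the recursive scheme. Sections~\ref{sec:field} and~\ref{sec:density} build the field and the density, and prove Theorem~\ref{thm:main}(i). Section~\ref{sec:uniq} is independent of them and proves Theorem~\ref{thm:main}(ii). The other statements are derived in Section~\ref{sec:cons}. The building block is constructed in Section~\ref{sec:block}.

\section{Nonuniqueness at the threshold: the scheme}\label{sec:scheme}

In Sections~\ref{sec:scheme}--\ref{sec:density} and~\ref{sec:block} we work in $\R^d$, assume $\kappa>0$, and fix $\eps\in(0,\frac18)$. The constants $C$, and those implicit in $\lesssim$ and $\approx$, depend only on $d,g,m,\eps$. We write $Q(x,\ell)$ for the closed cube of center $x$ and side $\ell$. The letter $\sigma$ ranges over $\{-1,1\}^d$.

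\subsection{The sharp condition: heuristic}

Suppose that packets of density $h=m(s)/s$ fill a total volume $s$, on which a gradient $g(s)$ is allowed. A packet of side $w$ can move with speed $g(s)w$, and its mass was collected from a cube of side $wh^{1/d}$. The mass that can cross such cubes per unit time is therefore $s\,g(s)h^{1-1/d}$, which is one dyadic piece of $S$. To leave its trajectory, mass must cross every dyadic length scale. The first $\log(1/m(s))$ scales or so involve packets heavier than $m(s)$, so they must be served by volumes larger than $s$. This suggests the condition $S(s)\gtrsim\log(1/m(s))$.

\subsection{Levels and stages}

For $j\ge1$ set
\[
\phi_j:=2^{-dj},\qquad h_j:=m(\phi_j)/\phi_j,\qquad b_j:=2^{-j}g(\phi_j).
\]
By concavity $h_j\ge1$, and $h_j$ is nondecreasing. For $i\ge0$, \emph{level} $i$ consists of the finite, possibly empty, interval of integers
\[
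\cJ_i:=\{j\ge1:\ 2^{-i-1}<m(\phi_j)\le2^{-i}\},\qquad\text{and we put}\qquad A_i:=2^{-i(1-1/d)}\sum_{j\in\cJ_i}b_j .
\]
Since $g$ and $m(s)/s$ are nonincreasing, $S(\phi_j)-S(\phi_{j-1})\le2^db_j\,m(\phi_j)^{1-1/d}$. Let $J$ be the last index with $m(\phi_J)>2^{-I-1}$. Then $S(\phi_J)\le2^d\sum_{i\le I}A_i$, and $m(\phi_J)\le2^dm(\phi_{J+1})\le2^{d-I-1}$. Hence $\kappa>0$ gives a constant $\kappa_1>0$ such that
\begin{equation}\label{capacity}
\sum_{i\le I}A_i\ge\kappa_1I\qquad\text{for all large }I.
\end{equation}

For nonempty $\cJ_i$, let $j_i^-:=\min\cJ_i$ and $T_j:=\sum_{l\in\cJ_i,\,l\ge j}b_l$. Let $j_i^++1$ be the least $j>j_i^-$ with $T_j<2^{-(j-j_i^-)/2}\,T_{j_i^-}$. Then $j_i^+\in\cJ_i$. Since $1-2^{-1/2}\ge\frac14$,
\begin{equation}\label{select}
\sum_{l=j}^{j_i^+}b_l\ge\tfrac14\,2^{-(j-j_i^-)/2}\,2^{i(1-1/d)}A_i\qquad\text{for }j_i^-\le j\le j_i^+ .
\end{equation}

Put $\kappa_0:=\kappa_1/(1+2/\eps)$ and $N_i:=\lfloor A_i/\kappa_0\rfloor$. Let $i(1)\le i(2)\le\cdots$ be the sequence in which each $i$ appears $N_i$ times. The index $k$ is called a \emph{stage}. By \eqref{capacity}, $\sum_{i\le I}N_i\ge2I/\eps-1$ for large $I$. So the sequence is infinite, $i(k)\to\infty$, and $i(k)\le\eps k$ for large $k$. Define
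\[
\mu_k:=2^{-dk},\qquad P_k:=2^{-i(k)}\big(N_{i(k)}^{-1}+k^{-2}\big).
\]
These satisfy
\begin{equation}\label{P}
\sum_{k:\,i(k)=i}P_k\le3\cdot2^{-i},\qquad \sum_{l\ge k}P_l\le6\cdot2^{-i(k)},\qquad 2^{i(k)}A_{i(k)}\ge\frac{\kappa_0}{P_k}.
\end{equation}

Let $\Gamma:=256^d$, and let $c_k$ be the largest integer power of $\Gamma$ not exceeding $h_j$ for $j=j^+_{i(k)}$. It will be the density at stage $k$, and it is nondecreasing in $k$. By \eqref{select} with $j=j_i^-$,
\begin{equation}\label{kc}
k\le\kappa_0^{-1}\sum_{i\le i(k)}A_i\lesssim\sum_{j\le j^+_{i(k)}}g(\phi_j)\,\phi_j\,h_j^{1-1/d}\lesssim\|g\|_{L^1}\,c_k .
\end{equation}
In particular $c_k\to\infty$. Fix $k_0\ge2$ so large that, for all $k\ge k_0$,
\[
i(k)\le\eps k,\qquad c_k\ge\Gamma,\qquad 24\cdot2^{-i(k)}\le1,\qquad k^{-2}2^{-3\eps k}\ge\mu_k .
\]
From now on $k\ge k_0$.

We call $k$ a \emph{break} if $c_{k+1}>c_k$. Let $n_k$ be the number of breaks in $[k_0,k)$. Since $i(\cdot)$ increases at every break, $n_k\le\eps k$. Set $a_0:=1$, and let $a_n$ be the value of $c_k$ at the $n$th break. An integer $0\le n\le n_k$ is a \emph{rank} for stage $k$. For every such $n$,
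\begin{equation}\label{rank}
a_n\le c_k/\Gamma,\qquad 4^{-n}\ge a_n^{-1/(4d)},\qquad \tau_{k,n}:=4^{-n}P_k\ge k^{-2}2^{-3\eps k}\ge\mu_k .
\end{equation}
The middle inequality holds because $a_n\ge\Gamma^n$.

\subsection{Clusters}

Let $w_k:=2^{-k}c_k^{-1/d}$. We define a \emph{piece} $\cC_k'\subset Q(0,\ell_k')$ and a \emph{cluster} $\cC_k\subset Q(0,\ell_k)$ by downward induction from each break. If $k$ is a break, set $\ell_k':=w_k/2$ and $\cC_k':=Q(0,\ell_k')$. Otherwise set $\ell'_k:=\ell_{k+1}$ and $\cC_k':=\cC_{k+1}$. In both cases
\[
\cC_k:=\bigcup_\sigma\Big(\cC_k'+\tfrac12(1+k^{-2})\,\ell_k'\,\sigma\Big),\qquad \ell_k:=(2+k^{-2})\,\ell_k' .
\]
Then $c_k|\cC_k|=\mu_k$. Since $\prod_{l\ge2}(1+l^{-2}/2)\le2$, we also have $w_k\le\ell_k\le2w_k$ and $w_k/2\le\ell_k'\le w_k$.

The following proposition is proved in Section~\ref{sec:block}.

\begin{proposition}[Building block]\label{prop:block}
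Let $n$ be a rank for stage $k$. Put $i=i(k)$, $\tau=\tau_{k,n}$ and $L=2^{-k}a_n^{-1/d}$. There is a smooth divergence-free field $v$, compactly supported in $(0,\tau)\times\operatorname{int}Q(0,L)$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Its flow at time $\tau$ maps $\cC_k$ onto $\bigcup_\sigma(\cC_k'+L\sigma/4)$.
\item $\|v\|_\infty\lesssim2^{-(1-4\eps)k}$ and $\|\nabla v\|_\infty\lesssim c_k^{1/d}\,2^{4\eps k}$.
\item $v_t$ has a Haj\l asz gradient $G_t$ that vanishes outside $\operatorname{int}Q(0,L)$ and satisfies, for all $s\in(0,1)$,
\[
|\{G_t>C_*g(s)\}|\lesssim\mu_k\,2^i\min\{s,\phi_{j_i^-}\}\,\mathbf 1_{\{s>\phi_{j_i^+}\}} .
\]
Here $C_*$ does not depend on $k,n,t$.
\end{enumerate}
\end{proposition}

\subsection{Time series}

The pair $(k,n)$ has the \emph{successor} $(k+1,n)$. If $k$ is a break, it has the second successor $(k+1,n_{k+1})$. A \emph{line} is a finite chain of successors.

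Consider the lines from $(k,n)$ to a fixed stage $l\ge k$. One of them ends with rank $n$. Any other ends with some rank $\nu>n_k$, and at most $2^{\nu-1-n_k}$ lines do so. Hence
\begin{equation}\label{lines}
\sum_{\text{lines}}4^{-(\text{final rank})}\le4^{-n}+\sum_{\nu>n_k}2^{\nu-1-n_k}4^{-\nu}\le2\cdot4^{-n}.
\end{equation}
Let $D(k,n)$ be the sum of $\tau_{l,\nu}+\mu_l$ over all lines starting at $(k,n)$, the trivial one included, where $(l,\nu)$ is the end of the line. By \eqref{P}--\eqref{lines},
\begin{equation}\label{duration}
D(k,n)=\tau_{k,n}+\mu_k+\sum_{\text{successors}}D(k+1,\nu),\qquad D(k,n)\le24\cdot4^{-n}\,2^{-i(k)} .
\end{equation}

\subsection{The recursion}

A \emph{task} of stage $k$ and rank $n$ consists of a \emph{cell} $Q=Q(x_Q,2^{-k}a_n^{-1/d})$, a closed time interval of length $D(k,n)$ during which it is \emph{running}, and an orientation. Two densities of mass $\mu_k$ are attached to it:
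\[
\text{the concentrated state }c_k\mathbf 1_{x_Q+\cC_k},\qquad\text{the diffuse state }a_n\mathbf 1_Q .
\]
A forward task is meant to lead from the first to the second, and a backward task from the second to the first.

Fix a bijection $\iota:\{-1,1\}^d\to\{0,\dots,2^d-1\}$. A forward task starting at time $t_0$ is organized as follows.
\begin{enumerate}[label=(\roman*)]
\item Its \emph{block}, the field of Proposition~\ref{prop:block} centered at $x_Q$, is active during $(t_0,t_0+\tau_{k,n})$. Let $Q_\sigma$ be the $2^d$ subcubes of $Q$ of half its side, with centers $x_\sigma$. The block leaves the density $c_k\mathbf 1_{x_\sigma+\cC_k'}$ in $Q_\sigma$. Put
\[
t_\sigma:=t_0+\tau_{k,n}+\iota(\sigma)\,\mu_{k+1}.
\]
\item If $k$ is not a break, this density is the concentrated state of the task $(k+1,n)$ with cell $Q_\sigma$. That task is run forward from time $t_\sigma$.
\item If $k$ is a break, this density is the diffuse state of the task $(k+1,n_{k+1})$ with cell $Q(x_\sigma,w_k/2)\subset Q_\sigma$, because $a_{n_{k+1}}=c_k$. That task is run backward from time $t_\sigma$, and it ends in the state $c_{k+1}\mathbf 1_{x_\sigma+\cC_{k+1}}$. At that instant we start the forward task $(k+1,n)$ with cell $Q_\sigma$.
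\end{enumerate}
By \eqref{duration} all these subtasks end within the interval of the parent. Their final states add up to $a_n\mathbf 1_Q$. A backward task is the mirror image in time of a forward one: its block is $-v(\tau-t,\cdot)$, and its subtasks are reversed in order and orientation.

The \emph{root} is the backward task $(k_0,0)$ with cell $Q_0:=Q(0,2^{-k_0})$, started at time $0$. It ends by time $1$. From now on we consider only the root and its descendants.

\begin{lemma}\label{lem:count}
At every time $t$ the following hold.
\begin{enumerate}[label=(\alph*)]
\item The cells of the active blocks have disjoint interiors.
\item At most $4P_k/\mu_k$ blocks of stage $k$ are active.
\item At most $C2^{-i(k)}/\mu_k$ tasks of stage $k$ are running.
\end{enumerate}
Moreover, there are at most $2^{\eps k}/\mu_k$ tasks of stage $k$ in total.
\end{lemma}

\begin{proof}
No descendant of a task is running while the block of that task is active. Two subtasks of the same parent have either cells with disjoint interiors or time intervals with disjoint interiors. This gives (a).

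A task of stage $k$ is specified by a line from $(k_0,0)$ to stage $k$, together with signs $\sigma_{k_0},\dots,\sigma_{k-1}$. There are $2^{n_k}$ lines, which gives the last claim. Tasks on the same line have the same rank $n$ and the same orientation. Their starting times are
\[
t_*+\sum_{l=k_0}^{k-1}\pm\,\iota(\sigma_l)\,\mu_{l+1},
\]
where $t_*$ and the signs $\pm$ depend only on the line. By uniqueness of expansions in base $2^d$, these times are distinct points of $t_*+\mu_k\mathbb Z$. So on this line at most $\tau_{k,n}/\mu_k+1\le2\tau_{k,n}/\mu_k$ blocks are active, and at most $2D(k,n)/\mu_k$ tasks are running. Summing over lines with \eqref{lines} and \eqref{duration} proves (b) and (c).
\end{proof}

\section{Construction of the vector field $u$}\label{sec:field}

Let $u_k$ be the sum of the finitely many blocks of stage $k$. Set $u^K:=\sum_{k_0\le k<K}u_k$ and $u:=\sum_{k\ge k_0}u_k$.

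\begin{proposition}\label{prop:field}
The series converges uniformly. The field $u$ is continuous, divergence-free and supported in $[0,1]\times Q_0$. It has a Haj\l asz gradient $G_t$ such that
\begin{equation}\label{Gbound}
|\{G_t>C_*g(s)\}|\le Cs\qquad\text{for all }t\in[0,1],\ s\in(0,1).
\end{equation}
If $g\in L^p$ with $1\le p<\infty$, then $u\in C_tW^{1,p}_x$. If $m(s)\le Cs^\beta$ and $\alpha<1$, then $u\in C_tC^\alpha_x$ provided $\eps$ is small enough.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:count}(a), the field $u_k$ obeys the bounds of Proposition~\ref{prop:block}(b). This gives uniform convergence.

Let $G_t$ be the sum of the Haj\l asz gradients of the blocks active at time $t$. It is a Haj\l asz gradient of $u_t$, and its summands have disjoint supports. Proposition~\ref{prop:block}(c), Lemma~\ref{lem:count}(b) and \eqref{P} give
\[
|\{G_t>C_*g(s)\}|\lesssim\sum_{i:\ \phi_{j_i^+}<s}\ \sum_{k:\,i(k)=i}2^iP_k\min\{s,\phi_{j_i^-}\}\lesssim\sum_{i:\ \phi_{j_i^+}<s}\min\{s,\phi_{j_i^-}\}.
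\]
The intervals $[j_i^-,j_i^+]$ are disjoint. So at most one $i$ has $\phi_{j_i^+}<s\le\phi_{j_i^-}$, and the remaining terms are distinct numbers $\phi_j<s$. This proves \eqref{Gbound}.

For $K'>K$, the field $u^{K'}_t-u^K_t$ is supported in the cells of the running tasks of stage $K$. These have total volume $\lesssim2^{-i(K)}$ by Lemma~\ref{lem:count}(c), and the gradient of this field is bounded by $CG_t$. By \eqref{Gbound},
\[
\sup_t\|\nabla(u^{K'}_t-u^K_t)\|_{L^p}^p\lesssim\int_0^{\min\{1,\,C2^{-i(K)}\}}g^p\,ds .
\]
Thus the smooth fields $u^K$ form a Cauchy sequence in $C_tW^{1,p}_x$ when $g\in L^p$. In particular this holds for $p=1$.

Finally, let $m(s)\le Cs^\beta$ and $j=j_{i(k)}^+$. Then $2^{-i(k)}\lesssim\phi_j^\beta$, so $c_k\le1/\phi_j\lesssim2^{\eps k/\beta}$. Interpolation in Proposition~\ref{prop:block}(b) gives
\[
\|u_k\|_{C_tC^\alpha_x}\lesssim2^{-(1-\alpha)(1-4\eps)k}\,2^{\alpha(4+1/\beta)\eps k},
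\]
which is summable for small $\eps$.
\end{proof}

\section{Construction of the density field $\rho$}\label{sec:density}

For $K>k_0$ we define an approximate density $\rho^K$. It starts from $\mathbf 1_{Q_0}$ and is transported by $u^K$. In addition, at the midpoint of the time interval of each task of stage $K$, the initial state of that task is replaced by its final state.

By downward induction on the stage, using (i)--(iii) above, $\rho^K$ passes from the initial to the final state of every task of stage at most $K$. While such a task is running, its cell contains mass $\mu_k$, where $k$ is its stage. In particular $\rho^K\ge0$, and $\rho^K(1)=c_{k_0}\mathbf 1_{\cC_{k_0}}$.

\begin{proposition}\label{prop:density}
The densities $\rho^K(t)$ converge in $L^1$, uniformly in $t$. The limit $\rho\in C_tL^1_x$ is a nonnegative solution of \eqref{TE} that satisfies \eqref{D}, with $\rho(0)=\mathbf 1_{Q_0}$ and $\rho(1)=c_{k_0}\mathbf 1_{\cC_{k_0}}$.
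\end{proposition}

\begin{proof}
\textbf{Step 1: convergence.} Let $Z_K(t)$ be the union of the cells of the tasks of stage $K$ running at time $t$. For $K'\ge K$, we have $\rho^{K'}(t)=\rho^K(t)$ outside $Z_K(t)$. By Lemma~\ref{lem:count}(c),
\begin{equation}\label{running}
\int_{Z_K(t)}\rho^{K'}(t)\,dx\lesssim2^{-i(K)} .
\end{equation}
This gives uniform convergence in $L^1$. The curve $\rho^K$ is continuous in $L^1$ except for finitely many jumps, each of size $\lesssim2^{-i(K)}$. Hence $\rho$ is continuous.

\textbf{Step 2: the equation.} The pair $(\rho^K,u^K)$ solves \eqref{TE} except for the jumps. A task of stage $K$ rearranges mass $\mu_K$ inside a cube of side at most $2^{-K}$, and there are at most $2^{\eps K}/\mu_K$ such tasks. So for $\chi\in C_c^\infty((0,1)\times\R^d)$,
\[
\Big|\iint\rho^K(\partial_t\chi+u^K\cdot\nabla\chi)\,dx\,dt\Big|\lesssim2^{-(1-\eps)K}\|\nabla\chi\|_\infty .
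\]
Since $u^K\to u$ uniformly and $\rho^K\to\rho$ in $L^1$, the equation holds in the limit.

\textbf{Step 3: the bound \eqref{D}.} Outside $Z_k(t)$ only blocks and states of stages less than $k$ are present, so $\rho(t)\le c_{k-1}$ there. With \eqref{running} this gives
\[
\int_E\rho(t)\,dx\le c_{k-1}|E|+C2^{-i(k)}\qquad\text{for all }k>k_0 .
\]
Given $0<|E|\le1$, take the least $k\ge k_0$ with $\phi_{j^+_{i(k)}}\le|E|$. Then $2^{-i(k)}\le2m(|E|)$. If $k>k_0$, minimality and the monotonicity of $m(s)/s$ give $c_{k-1}\le m(|E|)/|E|$, and \eqref{D} follows. If $k=k_0$, it suffices to note that the total mass is $\mu_{k_0}\le2^{-i(k_0)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Since $u$ is divergence-free and supported in $Q_0$, the function $\mathbf 1_{Q_0}$ is a stationary solution. It satisfies \eqref{D} because $m(s)\ge s$. It differs from $\rho$ at time $1$, as $c_{k_0}>1$.

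Now replace $u(t,x)$ by $\lambda u(t,x/\lambda)$ and each density $\rho(t,x)$ by $\rho(t,x/\lambda)$, with $\lambda\in(0,1)$ small. This preserves the equation and \eqref{D}, and it turns \eqref{Gbound} into $G_t^*\le C_*g$. Everything is supported in a small cube, which we place in $\T^d$.
\end{proof}

\section{Uniqueness below the threshold}\label{sec:uniq}

We prove a statement that allows time-dependent bounds.

\begin{proposition}\label{prop:uniq}
Let $u\in L^1_tW^{1,1}_x$ be divergence-free, with Haj\l asz gradients $G_t$ such that $G\in L^1_{t,x}$. Let $\rho$ be a nonnegative solution. Put $m_t(s):=s+\int_0^s\rho_t^*$ and
\[
\Lambda(\delta):=\int_0^1\!\!\int_0^1G_t^*(s)\,s^{1/d-1}\,\frac{m_t(s)}{\delta+m_t(s)^{1/d}}\,ds\,dt .
\]
If $\liminf_{\delta\to0}\Lambda(\delta)/\log(1/\delta)=0$, then $\rho$ is Lagrangian.
\end{proposition}

The proof rests on the following estimate, in which $C$ depends only on $d$.

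\begin{lemma}\label{lem:coupling}
Let $G\in L^1(\T^d)$ be a Haj\l asz gradient of $v$. Let $0\le\varrho\in L^1$ and $\bar m(s):=s+\int_0^s\varrho^*$. Let $\pi$ be a measure on $\T^d\times\T^d$ whose first marginal is at most $\varrho\,dx$ and whose second marginal is at most $dy$. Then for $0<\delta\le1$,
\[
\int\frac{|v(x)-v(y)|}{\delta+|x-y|}\,d\pi\le C\|G\|_{L^1}+C\int_0^1G^*(s)\,\frac{F(s)}s\,ds,
\qquad F(s):=\frac{s^{1/d}\,\bar m(s)}{\delta+\bar m(s)^{1/d}} .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: a pointwise bound.} Let $G(x)<\infty$ and $\ell=|x-y|>0$. Let $\gamma(r)$ be the infimum of $G$ on the closed ball $\bar B(x,r)$. For $r_j=2^{-j}\ell$ and $\eta>0$, choose $z_j\in\bar B(x,r_j)$ with $G(z_j)\le\gamma(r_j)+\eta$. Then $v(z_j)\to v(x)$, because $G(z_j)\le G(x)+\eta$. Apply the Haj\l asz inequality along the chain $y,z_0,z_1,\dots$ and let $\eta\to0$. As $\gamma$ is nonincreasing,
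\[
|v(x)-v(y)|\le C\ell\,G(y)+C\sum_jr_j\gamma(r_j)\le C\ell\,G(y)+C\int_0^\ell\gamma(r)\,dr .
\]
Let $R_\lambda(x):=\operatorname{dist}(x,\{G\le\lambda\})$. If $\gamma(r)>\lambda$, then $r\le R_\lambda(x)$. Hence
\begin{equation}\label{pointwise}
|v(x)-v(y)|\le C|x-y|\,G(y)+C\int_0^\infty\min\{|x-y|,R_\lambda(x)\}\,d\lambda .
\end{equation}

\textbf{Step 2: one level set.} Fix $\lambda$, and write $R=R_\lambda$ and $s=|\{G>\lambda\}|$. We claim that
\begin{equation}\label{oneset}
I:=\int\frac{\min\{|x-y|,R(x)\}}{\delta+|x-y|}\,d\pi\le CF(s).
\end{equation}
If $\{G\le\lambda\}$ is empty, then $I\le1\le2F(1)$. Otherwise the open set $E=\{R>0\}$ has measure at most $s$. Thus $R\le Cs^{1/d}$ and $\pi(E\times\T^d)\le\bar m(s)$, which gives $I\le Cs^{1/d}\bar m(s)/\delta$.

For a second bound, Vitali's lemma provides disjoint balls $B(x_l,r_l)\subset E$, with $r_l=R(x_l)/10$, such that the balls $B(x_l,5r_l)$ cover $E$. Partition $E$ into Borel sets $E_l\subset B(x_l,5r_l)$. For $x\in E_l$ we have $R(x)\le15r_l$, so the integrand of $I$ is at most $Cr_l/|x_l-y|$. The second marginal of $\pi$ restricted to $E_l\times\T^d$ has density at most $1$. Let $M_l$ be its mass. The integral of $|x_l-y|^{-1}$ against it is at most the integral over a ball of volume $M_l$, hence at most $CM_l^{1-1/d}$. By H\"older's inequality,
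\[
I\le C\sum_lr_lM_l^{1-1/d}\le C\Big(\sum_lr_l^d\Big)^{1/d}\Big(\sum_lM_l\Big)^{1-1/d}\le Cs^{1/d}\,\bar m(s)^{1-1/d}.
\]
The two bounds together give \eqref{oneset}.

\textbf{Step 3: conclusion.} The first term of \eqref{pointwise} contributes at most $C\|G\|_{L^1}$. By \eqref{oneset}, the second contributes at most
\[
C\int_0^\infty F(|\{G>\lambda\}|)\,d\lambda=C\int_0^1G^*F'\,ds .
\]
Since $\bar m$ is concave, $s\bar m'\le\bar m$, and therefore $sF'\le2F$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:uniq}]
We use two classical facts. First, the regular Lagrangian flow $X_t$ of $u$ preserves Lebesgue measure, and $t\mapsto X_t(x)$ is an integral curve of $u$ for almost every $x$ \cite{DL}. Second, by the superposition principle \cite[Theorem 3.4]{AC}, there is a finite measure $\eta$ on integral curves $\gamma$ of $u$ whose image under $\gamma\mapsto\gamma(t)$ is $\rho_t\,dx$ for every $t$.

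Fix $N\ge1$. Let $\pi_t$ be the image of $N^{-1}\eta|_{\{\rho_0(\gamma(0))\le N\}}$ under $\gamma\mapsto(\gamma(t),X_t(\gamma(0)))$. Its marginals are at most $\rho_t\,dx$ and $dy$. Differentiating along the curves and using Lemma~\ref{lem:coupling}, we get
\[
\int\log\Big(1+\frac{|x-y|}\delta\Big)\,d\pi_t\le\int_0^t\!\!\int\frac{|u_{t'}(x)-u_{t'}(y)|}{\delta+|x-y|}\,d\pi_{t'}\,dt'\le C\|G\|_{L^1_{t,x}}+C\Lambda(\delta).
\]
Divide by $\log(1/\delta)$ and let $\delta\to0$ along a sequence realizing the lower limit. Fatou's lemma gives $\pi_t(\{x\ne y\})=0$. Since $N$ is arbitrary, $\gamma(t)=X_t(\gamma(0))$ for $\eta$-almost every $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We have $G_t^*\le Cg$ and $m_t\le Cm$. So for every $s\in(0,1)$,
\[
\Lambda(\delta)\le CS(s)+\frac C\delta\int_0^sm^{1/d}\,|S'| .
\]
Split the last integral into the intervals on which $2^{-l-1}m(s)<m\le2^{-l}m(s)$, for $l\ge0$. Since $S\le Cm^{-\beta}$, the integral is at most $Cm(s)^{1/d-\beta}$. The choice $\delta=m(s)^{1/d-\beta}$ gives $\Lambda(\delta)\le CS(s)+C$. As $\kappa=0$, Proposition~\ref{prop:uniq} applies.
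\end{proof}

\section{Proof of Theorem~\ref{thm:lorentz} and of the corollaries}\label{sec:cons}

In the uniqueness proofs we use Proposition~\ref{prop:uniq} with $G_t=CM|\nabla u_t|$, unless a Haj\l asz gradient is given. Put
\[
\omega(s):=\int_0^1G_t^*(s)\,\big(m_t(s)/s\big)^{1-1/d}\,dt .
\]
Then $\Lambda(\delta)\le\int_0^1\omega$. If $m_t(s)\le Cs^\beta$ uniformly in $t$ for some $\beta>0$, we also have
\begin{equation}\label{omega}
\Lambda(\delta)\le C\int_0^1\omega(s)\min\{1,s^{\beta/d}/\delta\}\,ds .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lorentz}]
For (i), take $g(s)=s^{-1/p}$ and $m(s)=s^{1-1/r}$. By \eqref{crit}, $S(s)=\log(1/s)$, so $\kappa>0$ and Theorem~\ref{thm:main}(i) applies.

For (ii), write
\[
s\,\omega(s)=\int_0^1\big(s^{1/p}G_t^*(s)\big)\big(s^{1/r}(1+\rho_t^{**}(s))\big)^{1-1/d}dt .
\]
The first factor is at most $C\|\nabla u_t\|_{L^{p,q_1}}$, and the second is bounded. If $f\in L^{a,q}$ with $a>1$ and $q<\infty$, then $s^{1/a}f^{**}(s)\to0$ as $s\to0$. So one of the two factors tends to zero for almost every $t$. By dominated convergence, $s\,\omega(s)$ is bounded and tends to zero. Now \eqref{omega} gives $\Lambda(\delta)=o(\log(1/\delta))$.
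\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:orlicz}]
The hypothesis on $\varphi$ implies that $\varphi(ab)\le C\varphi(a)\varphi(b)$ and that $\varphi$ grows at most like a power of the logarithm. The same holds for $\psi$. Put $W(s):=\varphi(1/s)\psi(1/s)^{1-1/d}$. Then \eqref{osgood} says that $\int_0^1ds/(sW)=\infty$.

\textbf{Uniqueness.} Let $f=|\nabla u_t|$. It is bounded in $L^1$, so $f^*(s)\le C/s$ and $\varphi(f^*(s))\le C\varphi(1/s)$. Hence $f^*(s)/\varphi(1/s)$ is bounded in $L^p(0,1)$. Now $f^{**}(s)=\int_0^1f^*(\lambda s)\,d\lambda$ and $\int_0^1\varphi(1/\lambda)\lambda^{-1/p}d\lambda<\infty$. By Minkowski's inequality, $f^{**}(s)/\varphi(1/s)$ is bounded in $L^p(0,1)$ too. In the same way $(1+\rho_t^{**}(s))/\psi(1/s)$ is bounded in $L^r(0,1)$. H\"older's inequality and \eqref{crit} give
\begin{equation}\label{wint}
\int_0^1\frac{\omega}{W}\,ds<\infty .
\end{equation}
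We have $m_t(s)\le Cs^\beta$ for some $\beta>0$, and $W(s)s^{\beta/(2d)}$ is bounded. So \eqref{omega} and \eqref{wint} yield $\Lambda(\delta)\le C+C\int_{\delta^{2d/\beta}}^1\omega$.

If the hypothesis of Proposition~\ref{prop:uniq} failed, we would therefore have $\int_s^1\omega\ge c\int_s^1d\sigma/\sigma-C$ for all $s\in[0,1)$, with $c>0$. The sets $\{1/W>\lambda\}$, $0<\lambda<1$, are empty or intervals ending at $1$. Integrating in $\lambda$ gives
\[
\int_0^1\frac\omega W\,ds\ge c\int_0^1\frac{ds}{sW}-C=\infty,
\]
which contradicts \eqref{wint}.

\textbf{Nonuniqueness.} Suppose that $\xi(s):=1/(sW(s))$ is integrable. Set
\[
g_0(s):=\varphi(1/s)\,\xi(s)^{1/p},\qquad h_0(s):=\psi(1/s)\,\xi(s)^{1/r},\qquad\text{so that}\quad g_0h_0^{1-1/d}=1/s .
\]
For every $\eta>0$ and $\lambda\in(0,1)$, the ratio $g_0(\lambda s)/g_0(s)$ lies between $C_\eta^{-1}\lambda^{-1/p+\eta}$ and $C_\eta\lambda^{-1/p-\eta}$. The same holds for $h_0$, with $r$ in place of $p$. Thus $g_0$ and $h_0$ are comparable to nonincreasing integrable functions $g$ and $h$. The function $m(s):=\int_0^sh\big/\int_0^1h$ is comparable to $s\,h_0(s)$. Consequently $S(s)\ge c\log(1/s)\ge c\log(1/m(s))$.

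Theorem~\ref{thm:main}(i) gives nonuniqueness with $|\nabla u_t|^*\le Cg_0$ and $\rho_t^*\le Ch_0$. If $0<\tau\le Cg_0(s)$, then
\[
\frac{\tau}{\varphi(\tau)}\le\frac{Cg_0(s)}{\varphi(g_0(s))}\le\frac{Cg_0(s)}{\varphi(1/s)}=C\xi(s)^{1/p}.
\]
Here we used $\varphi(g_0)\le C\varphi(\tau)(1+g_0/\tau)$ and the lower bound $g_0(s)\ge cs^{-1/(2p)}$. So $u$ belongs to the required class. The same argument applies to $\rho$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ends}]
Write $L(s):=\log(e^d/s)$. Given a nonincreasing $h$, let $m$ be its primitive, normalized so that $m(1)=1$.

(i) Choose $b<b'<1$ and $\theta>1/d$ with $\theta+b'(1-1/d)<1$. Take $g=s^{-1/d}L^{-\theta}\in L^d$ and $h=s^{-1}L^{-1-b'}$. Then $m$ is a multiple of $L^{-b'}$, and $S$ grows like a positive power of $L$. So $\kappa=\infty$. The function $\Psi(\tau)=\tau\log^b(e+\tau)$ is convex and increasing. Hence \eqref{D} and the Hardy--Littlewood--P\'olya inequality give $\int\Psi(\rho_t)\le\int_0^1\Psi(Ch)<\infty$.

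For $b=1$, the function $G_t^*$ is bounded in $L^d(0,1)$ and $\rho_t^{**}$ is bounded in $L^1(0,1)$. So $\omega\in L^1$ and $\Lambda$ is bounded.

(ii) Choose $\frac d{d-1}<b<\frac1\gamma$ and $0<\theta<\min\{1,\,b(1-\frac1d)-1\}$. Take $g=s^{-1}L^{-1-\theta}\in L^1$ and $h=L^b$. Then $S$ grows like $L^{b(1-1/d)-\theta}$, so $\kappa=\infty$. Moreover $\rho_t^*\le CL^b$, and $\exp(CL^{b\gamma})$ is integrable because $b\gamma<1$.

For $\gamma=\frac{d-1}d$ we have $(m_t/s)^{1-1/d}\le CL$. Thus $\omega\le CL\bar G$, where $\bar G:=\int_0^1G_t^*\,dt\in L^1(0,1)$, and \eqref{omega} holds with $\beta=\frac12$. As $\delta\to0$, the functions $L(s)\min\{1,s^{\beta/d}/\delta\}/\log(1/\delta)$ stay uniformly bounded and tend to zero pointwise. Dominated convergence gives $\Lambda(\delta)=o(\log(1/\delta))$.
\end{proof}

\section{Building block}\label{sec:block}

It remains to prove Proposition~\ref{prop:block}. The block first opens the thin gaps of the cluster and then carries the pieces apart.

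\subsection{Opening a thin gap}

\begin{lemma}\label{lem:cut}
Let $0<\theta\le\frac13$. There is a smooth divergence-free field, compactly supported in $(0,1)\times(-8,8)^d$ and with gradient bounded by $C(d)\log^4(1/\theta)$, whose time-one map equals $x\mapsto x+4\sigma$ on each cube $\{x:\ \theta\le\sigma_lx_l\le1\text{ for all }l\}$.
\end{lemma}

\begin{proof}
\textbf{Step 1: widening the gap in the plane.} Let $T:=\log(1/\theta)\ge1$. Fix a smooth odd function $f$ with $f(s)=s$ on $[0,1]$, $f>0$ on $(0,2)$ and $f=0$ on $[2,\infty)$. Since $f$ is smooth and nonnegative on $[0,\infty)$, we have $|f'|\le C\sqrt f$ on $[1,\infty)$. Let $\Phi_t$ be the flow of the divergence-free field
\[
Y(x):=\big(f(x_1)f'(x_2),\,-f'(x_1)f(x_2)\big).
\]
It commutes with both coordinate reflections, preserves $[0,2]^2$, and conserves $\eta:=f(x_1)f(x_2)$. We claim that
\begin{equation}\label{gap}
\Phi_T\big([\theta,1]\times[-1,1]\big)\subset[cT^{-2},2]\times[-2,2]
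\end{equation}
for a constant $c\in(0,1)$.

By symmetry assume $x_2\ge0$, and let $c'>0$ be a small constant. If $\eta\ge c'T^{-2}$, the claim follows from $\eta\le Cx_1$. Suppose $\eta<c'T^{-2}$. In $[0,1]^2$ the field is the linear saddle $(x_1,-x_2)$. So $x_1$ reaches $1$ by time $T$, and at that moment $x_2=\eta$. Afterwards, as long as $x_2\le1$, we have $\dot x_1=f(x_1)\ge0$ and $\frac d{dt}f(x_1)^{-1/2}\le C$. Hence, up to time $T$,
\[
x_2=\eta/f(x_1)\le\eta\,(1+CT)^2\le\tfrac12
\]
if $c'$ is small. So $x_2\le1$ persists and $x_1(T)\ge1$. This proves \eqref{gap}.

\textbf{Step 2: separating the two halves.} Let $\zeta$ be odd, supported in $[-7,7]$, equal to $1$ on $[cT^{-2},6]$, and such that $\|\zeta\|_{C^2}\le CT^4$. Let $\chi$ be a cutoff supported in $[-3,3]$ and equal to $1$ on $[-2,2]$. Run the following three fields in turn:
\begin{itemize}
\item $Y$, for time $T$;
\item $\big(\zeta(x_1)(x_2\chi(x_2))',\,-\zeta'(x_1)\,x_2\chi(x_2)\big)$, for time $4$;
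\item $-Y(x-4e_1)-Y(x+4e_1)$, for time $T$.
\end{itemize}
By \eqref{gap}, the second field translates the images under $\Phi_T$ of the rectangles $\{\theta\le\pm x_1\le1,\ |x_2|\le1\}$ by $\pm4e_1$. The third field undoes $\Phi_T$ on each of them. The net effect on the two rectangles is the translation by $\pm4e_1$.

\textbf{Step 3: all directions.} If $d>2$, multiply these planar fields by a cutoff in $x_3,\dots,x_d$ that equals $1$ on $[-1,1]^{d-2}$ and is supported in $[-3,3]^{d-2}$. They remain divergence-free. Their flow translates $\{x\in[-1,1]^d:\pm x_1\ge\theta\}$ by $\pm4e_1$.

For $l=2,\dots,d$ in turn, repeat this operation with $x_1$ and $x_l$ exchanged, simultaneously around each of the points $4(\sigma_1,\dots,\sigma_{l-1},0,\dots,0)$. The simultaneous copies have disjoint supports. Finally, reparametrize time smoothly so that the $3d$ motions occupy disjoint compact subintervals of $(0,1)$.
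\end{proof}

\subsection{Proof of Proposition~\ref{prop:block}}

Write $j^\pm=j_i^\pm$, and set $\lambda_j:=2^{j^+-j}\ell_k'$ for $j^-\le j\le j^+$. We have $h_j\approx2^{dj-i}$ on $\cJ_i$, and $c_k\approx h_{j^+}$. Therefore
\begin{equation}\label{lambda}
\lambda_j\approx2^{-k}\,2^{i/d-j}\approx2^{-k}h_j^{-1/d},\qquad\lambda_j^d\approx\mu_k\,2^i\phi_j .
\end{equation}
By \eqref{rank}, $L\ge256\,w_k$.

\medskip\noindent
\textbf{Step 1. Cutting the cluster.} During $(0,\tau/2)$ we use Lemma~\ref{lem:cut} with $\theta=k^{-2}/3$, rescaled by $\ell_k/2$ in space and by $\tau/2$ in time. It takes $\cC_k$ to $\bigcup_\sigma(\cC_k'+z_0\sigma)$, where $2\ell_k'\le z_0\le5w_k$. The field is supported in $Q(0,8\ell_k)$, and its Lipschitz constant is $\lesssim(\log k)^4/\tau$. By \eqref{rank} it satisfies (b).

From \eqref{select} with $j=j^+$ and from \eqref{P},
\[
g(\phi_{j^+})=2^{j^+}b_{j^+}\gtrsim2^{(j^++j^-)/2}\,2^{i(1-1/d)}A_i\approx(h_{j^+}h_{j^-})^{1/(2d)}\,2^iA_i\gtrsim\frac{c_k^{1/(2d)}}{P_k}.
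\]
On the other hand, \eqref{kc} and \eqref{rank} give $(\log k)^4\lesssim c_k^{1/(4d)}$ and $4^n\le c_k^{1/(4d)}$. So the Lipschitz constant is $\lesssim g(\phi_{j^+})$, and $Cg(\phi_{j^+})\mathbf 1_{Q(0,8\ell_k)}$ is a Haj\l asz gradient. Since $\ell_k^d\approx\mu_k2^i\phi_{j^+}$, property (c) holds during this step.

\medskip\noindent
\textbf{Step 2. Carrying the pieces with nested shells.} Fix smooth divergence-free fields $U_\sigma$, compactly supported in $(-1,1)^d$ and equal to $\sigma$ on $[-\frac12,\frac12]^d$. For instance, take $U_\sigma=(e\cdot\nabla\Theta)\sigma-(\sigma\cdot\nabla\Theta)e$, where $e\perp\sigma$ is a unit vector and $\Theta$ is a cutoff of $e\cdot x$. Fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For $z_0\le z\le L/4$ define
\[
\tilde v_z(x):=\sum_\sigma\sum_{j=j^-}^{j^+}\chi\Big(\frac z{\lambda_j}\Big)\,g(\phi_j)\,\lambda_j\,U_\sigma\Big(\frac{x-z\sigma}{\lambda_j}\Big),
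\qquad
V(z):=\sum_{j=j^-}^{j^+}\chi\Big(\frac z{\lambda_j}\Big)\,g(\phi_j)\,\lambda_j .
\]
Only indices with $\lambda_j<z$ contribute. So the terms with a given $\sigma$ are supported in the corresponding open orthant of $Q(0,L)$. On $Q(z\sigma,\ell_k')$ we have $\tilde v_z=V(z)\sigma$. Hence, if $\dot z=V(z)$, the field $\tilde v_{z(t)}$ translates the pieces rigidly from $z_0\sigma$ to $L\sigma/4$.

To estimate the time this takes, put
\[
\bar V:=2^{j^+}\ell_k'\,2^{i(1-1/d)}A_i\approx2^{-k}2^iA_i\gtrsim2^{-k}/P_k .
\]
Since $g(\phi_j)\lambda_j=2^{j^+}\ell_k'b_j$, we have $V\le\bar V$. Let $j$ be the least index in $[j^-,j^+]$ with $\lambda_j\le z/2$. It exists because $z_0\ge2\ell_k'$, and either $j=j^-$ or $\lambda_j>z/4$. So \eqref{select} gives
\[
V(z)\gtrsim\bar V\min\{1,(z/\lambda_{j^-})^{1/2}\}.
\]
Using $\lambda_{j^-}\lesssim2^{-k}$ and \eqref{rank}, the travel time satisfies
\[
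T_*:=\int_{z_0}^{L/4}\frac{dz}{V(z)}\lesssim\frac{L+(L\lambda_{j^-})^{1/2}}{\bar V}\lesssim\frac{2^{-k}a_n^{-1/(2d)}}{\bar V}\lesssim4^{-n}P_k=\tau .
\]
We reparametrize time smoothly so that this motion takes place in a compact subinterval of $(\tau/2,\tau)$. This multiplies the field by a factor $\lesssim T_*/\tau\lesssim1$. It completes the definition of $v$ and proves (a).

\medskip\noindent
\textbf{Step 3. Estimates for the shells.} Fix $z$ and $\sigma$, and let $K_j:=z\sigma+[-\lambda_j,\lambda_j]^d$ for the indices with $\lambda_j<z$. We claim that
\[
G(x):=C\max\{g(\phi_j):x\in K_j\},
\]
extended by zero outside these cubes, is a Haj\l asz gradient of the $\sigma$-part of $\tilde v_z$.

Given $x\ne y$, let $l$ be the largest index such that $K_l$ contains one of them, say $x$. If there is no such index, the field vanishes at both points. The terms with $j>l$ vanish at $x$ and $y$. The terms with $j\in\{l-1,l\}$ have Lipschitz constant $\lesssim g(\phi_l)$. A term with $j\le l-2$ is constant on $K_{j+1}$, and $x\in K_{j+2}$. It can therefore take different values at $x$ and $y$ only if $\lambda_j\le4|x-y|$, and its size is $\lesssim g(\phi_l)\lambda_j$. Summing the geometric series proves the claim.

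If $G(x)>Cg(s)$, then $x\in K_j$ for some $j\in[j^-,j^+]$ with $\phi_j<s$. The cubes $K_j$ are nested, and $|K_j|\approx\mu_k2^i\phi_j$ by \eqref{lambda}. This gives (c).

Finally, $\bar VT_*\lesssim2^{-k}$ and $g(\phi_{j^+})\le\bar V/\ell_k'$. So during Step 2,
\[
\|v\|_\infty\lesssim\frac{\bar VT_*}\tau\lesssim\frac{2^{-k}}\tau,\qquad
\|\nabla v\|_\infty\lesssim\frac{\bar VT_*}{\tau\,\ell_k'}\lesssim\frac{c_k^{1/d}}\tau .
\]
Together with the lower bound on $\tau$ in \eqref{rank}, this proves (b). \qed

\end{document}
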